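\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cT{\mathcal{T}}

\begin{document}

\title{Discrete isodiametric results: intersecting multisets\\ on a small ground set and the root lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
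\maketitle

\begin{abstract}
F\"uredi, Gerbner and Vizer proved that for $n\ge 2k-t$ the maximum size of a
$t$-intersecting family of $k$-multisets of an $n$-set is the
Ahlswede--Khachatrian number $AK(n+k-1,k,t)$. We show that this number is an
upper bound for every $n$, and we find all cases of equality; they include every
$n\ge k+1$. Below this threshold we determine the maximum when $n\ge 3(k-t)+2$
and when $t\ge (n-2)\lfloor (k-t)/2\rfloor$. For the latter we solve the
isodiametric problem in the root lattice $A_{n-1}$ for all dimensions and
diameters, which proves a conjecture of Kova\v{c}evi\'c.
\end{abstract}

\section{Introduction}

\subsection{The isodiametric problem in the root lattice}

How many points can a set of diameter $d$ have in a given discrete metric space?
Kleitman~\cite{Kl} answered this for the cube $\{0,1\}^n$, and Bollob\'as and
Leader~\cite{BL} for grids with the $\ell_1$ distance. We are concerned with
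hyperplane sections of grids. The basic example is the root lattice
$$A_{n-1}=\{x\in\Z^n: x_1+\dots+x_n=0\},$$
where distance means half of the $\ell_1$ distance. The difference of two
discrete simplices of sides $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$ gives a
set of diameter $d$ in this lattice. Kova\v{c}evi\'c and Tan~\cite{KT} (see also
\cite{Ko}) showed that it has
$$S(n,d):=\sum_{j=0}^{n-1}\binom{n-1}{j}\binom{\lceil d/2\rceil}{j}
\binom{\lfloor d/2\rfloor+n-1-j}{n-1-j}$$
points. Recently Kova\v{c}evi\'c proved that it is optimal in $A_3$, and proposed
the following.

\begin{conjecture}[\cite{Ko}]\label{conj:Ko}
A subset of $A_{n-1}$ of diameter at most $d$ has at most $S(n,d)$ points.
\end{conjecture}

\subsection{The complete intersection theorem}

A family is \emph{$t$-intersecting} if $|F\cap G|\ge t$ for any two of its
members $F,G$. For $k$-element sets this is a bound on the diameter. The study of
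such families began with Erd\H{o}s, Ko and Rado~\cite{EKR}. After work of Frankl
(see \cite{Fr}) and Wilson~\cite{Wi}, their maximum size $AK(N,k,t)$ on the
ground set $[N]$ was found by Ahlswede and Khachatrian. Put
$$\cA_r=\Big\{A\in\binom{[N]}{k}: |A\cap[t+2r]|\ge t+r\Big\},\qquad
\nu_r=(k-t+1)\Big(2+\frac{t-1}{r+1}\Big)$$
for $0\le r\le k-t$, and $\nu_{-1}=\infty$.

\begin{theorem}[\cite{AK}]\label{thm:AK}
Let $1\le t\le k$ and $N>2k-t$. If $0\le r\le k-t$ and
$\nu_r\le N\le\nu_{r-1}$, then $AK(N,k,t)=|\cA_r|$. For $t\ge2$ these are the
only $t$-intersecting families of maximum size, up to permutations of $[N]$.
\end{theorem}

For $k\le N\le 2k-t$ we trivially have $AK(N,k,t)=\binom Nk$.

\subsection{Multisets, cells, notation}

Throughout, $n\ge2$ and $d=k-t\ge0$. A \emph{vector} is an element
$F=(F(1),\dots,F(n))$ of $\Z^n$, and $e_1,\dots,e_n$ are the unit vectors. We
write $|F|=\sum_iF(i)$ and $\|F\|=\sum_i|F(i)|$. The coordinatewise minimum and
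maximum are denoted by $F\cap G$ and $F\cup G$.

\begin{defn}
Let $L(n,k)=\{F\in\Z^n:|F|=k\}$. The nonnegative members of $L(n,k)$ are the
\emph{$k$-multisets} of $[n]$. For $1\le t\le k$, the maximum size of a
$t$-intersecting family of $k$-multisets of $[n]$ is $\mu(n,k,t)$.
\end{defn}

For $F,G\in L(n,k)$ we have $|F\cap G|=k-\frac12\|F-G\|$. Thus $L(n,k)$ is a copy
of $A_{n-1}$, and its $t$-intersecting subfamilies are the sets of diameter at
most $d$. When we work in the whole of $L(n,k)$, the integers $t\le k$ may have
any sign.

It will be important to number the positions of a multiset row by row. We call
the integers \emph{cells}, and place the cell $(h-1)n+i$, where $i\in[n]$ and
$h\in\Z$, in \emph{column} $i$ and \emph{row} $h$. A vector $F$ is identified with
the set of cells
$$\{(h-1)n+i: i\in[n],\ h\le F(i)\}.$$
So $c\in F$ implies $c-n\in F$, and $\cap,\cup$ have their usual meaning. The set
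$F\setminus G$ is finite, with $|F|-|F\cap G|$ elements. A $k$-multiset consists
of all nonpositive cells and $k$ positive ones.

Let $T_m$ be the vector $\{c:c\le m\}$. It satisfies $|T_m|=m$, and its
coordinates differ by at most one. For example, $T_7=(2,2,1,1,1)$ if $n=5$. The
multiset analogue of $\cA_r$ is the $t$-intersecting family
$$\cB_r=\{F: F\text{ is a $k$-multiset of $[n]$},\ |F\cap T_{t+2r}|\ge t+r\}.$$

\subsection{Earlier results on $t$-intersecting $k$-multisets}

Meagher and Purdy~\cite{MP1} determined $\mu(n,k,1)$ for all $n$ and $k$.
Sharpening a conjecture of Brockman and Kay~\cite{BK}, they conjectured that
$\cB_0$ is optimal for $n\ge t(k-t)+2$. F\"uredi, Gerbner and Vizer confirmed
this by means of the following theorem.

\begin{theorem}[\cite{FGV}]\label{thm:FGV}
If $1\le t\le k$ and $n\ge 2k-t$, then $\mu(n,k,t)=AK(n+k-1,k,t)$.
\end{theorem}

The extremal families in the same range were studied in~\cite{MP2}. The case
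$n<2k-t$ was left open in \cite{FGV}, with no nontrivial bound. The closest later
result that we know is Kova\v{c}evi\'c's theorem on $A_3$, which gives
$\mu(4,k,k-d)$ for $k$ large in terms of $d$. He also observed that
Conjecture~\ref{conj:Ko} is equivalent to the multiset problem with $n$ and $k-t$
fixed and $k$ large.

\subsection{The main results: extremal families have small kernels}

Following \cite{FGV}, we call $T$ a \emph{$t$-kernel} of $\cF$ when
$|F\cap G\cap T|\ge t$ for all $F,G\in\cF$. \tref{FGV} was proved by compressing
a family until the first row $T_n$ becomes a $t$-kernel. This needs a column
missed by two given members, which is the source of the condition $n\ge2k-t$. We
obtain a kernel of size $k+1$ for every $n$. Compressed families are defined in
Section~\ref{sec:warm}, where we see that some family of maximum size is
compressed.

\begin{theorem}\label{thm:kernel}
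Let $\Omega$ be either $L(n,k)$ or the set of $k$-multisets of $[n]$. If
$\cF\subseteq\Omega$ is a $t$-intersecting family of maximum size and $\cF$ is
compressed, then $T_{k+1}$ is a $t$-kernel of $\cF$.
\end{theorem}

Our next theorem removes the hypothesis from the upper bound in \tref{FGV} and
gives the exact range in which the formula holds.

\begin{theorem}\label{thm:all}
For all $n\ge2$ and $1\le t<k$,
$$\mu(n,k,t)\le AK(n+k-1,k,t).$$
Equality holds if and only if either $n\ge k+1$, or $n=k\le 3t-4$ and $k-t$ is
even.
\end{theorem}

For $n\le k$ the answer is therefore almost always different, and we use
\tref{kernel} to find it in two ranges. A \emph{central ball} is a set
$$B(C)=\{F\in L(n,k):\|F-C\|\le d\}=\{F\in L(n,k):|C\setminus F|\le r\},$$
where $r\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$ and $C$ is a vector with
$|C|=t+2r$. These are the differences of simplices mentioned above, and each has
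$S(n,d)$ points.

\begin{theorem}\label{thm:lattice}
For all $n\ge2$ and $d\ge0$, the largest subsets of $L(n,k)$ of diameter at most
$d$ are precisely the central balls. In particular, Conjecture~\ref{conj:Ko} is
true.
\end{theorem}

\begin{corollary}\label{cor:lattice}
For all $n\ge2$ and $1\le t\le k$ we have $\mu(n,k,t)\le S(n,k-t)$, with equality
if and only if $t\ge(n-2)\lfloor (k-t)/2\rfloor$.
\end{corollary}

\begin{theorem}\label{thm:linear}
If $1\le t\le k$ and $n\ge 3(k-t)+2$, then
$$\mu(n,k,t)=\max\{|\cB_r|:0\le r\le\lceil (k-t)/2\rceil\}.$$
\end{theorem}

For each value of $k-t$, these results determine $\mu(n,k,t)$ for all but
finitely many pairs $(n,k)$. Some hypothesis is needed in \tref{linear}, as we
show in Section~\ref{sec:end}.

The proofs of Theorems~\ref{thm:kernel} and~\ref{thm:linear} build on the
generating set method of Ahlswede and Khachatrian~\cite{AK}. From there we take
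the idea of discarding some of the members that need the last point of a kernel,
relaxing the others, and averaging over the choices. The use of complements also
comes from there. The main new step is the column splitting in
Section~\ref{sec:kernel}, which makes this exchange profitable however small $n$
is.

\subsection{Warm up: shifting across rows}\label{sec:warm}

For cells $c'<c<c'+n$, let $\sigma=\sigma_{c',c}$ be the permutation of $\Z$ that
exchanges $c'+hn$ and $c+hn$ for every $h\in\Z$. If $c-n\le m<c'$ or
$c\le m<c'+n$, then $\sigma T_m=T_m$, and $\sigma$ acts on a vector $F$ by
exchanging the two coordinates of $F-T_m$ that belong to the columns of $c'$ and
$c$. Hence $\sigma$ preserves $|F|$ and $\|F-G\|$.

Call $F$ \emph{heavy} for $\sigma$ if $c+hn\in F$ and $c'+hn\notin F$ for some
$h$; that is, if the coordinate belonging to $c$ is strictly the larger of the
two. Then $\sigma F$ arises by moving some cells of $F$ to smaller vacant cells.
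In particular, $\sigma F$ is a multiset if $F$ is.

\begin{defn}
A family $\cF$ is \emph{compressed} if $\sigma_{c',c}F\in\cF$ whenever $F\in\cF$,
$c'<c<c'+n$, $c\in F$ and $c'\notin F$. The \emph{$\sigma$-shift} of $\cF$ is
obtained by replacing each heavy $F\in\cF$ with $\sigma F$, unless
$\sigma F\in\cF$ already.
\end{defn}

When $c'$ and $c$ lie in the same row, this is the column exchange of
\cite{FGV}. The next lemma is a variant of the compression results there.

\begin{lemma}\label{lem:shift}
Shifts preserve the size and the $t$-intersecting property of a family in
$L(n,k)$. Every finite family can be made compressed by finitely many shifts.
\end{lemma}

\begin{proof}
The size is clearly preserved. For the distances it is enough to consider a
member $F$ that is replaced and a member $G$ that is not. If $\sigma G\in\cF$,
then $\|\sigma F-G\|=\|F-\sigma G\|\le2d$. Otherwise $G$ is not heavy. Then
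$\|\sigma F-G\|\le\|F-G\|$, since $|x-x'|+|y-y'|\le|y-x'|+|x-y'|$ for $x\ge y$ and
$x'\ge y'$.

Choose $m$ such that all members contain $T_m$. Shifts preserve this property.
Each shift that changes the family decreases the nonnegative integer
$\sum_{F\in\cF}\sum_{c\in F\setminus T_m}(c-m)$.
\end{proof}

We also need a multiset version of Frankl's lemma on shifted set systems
(see~\cite{Fr}).

\begin{lemma}\label{lem:walk}
Let $\cF$ be a compressed family of $k$-multisets with $t$-kernel $T_M$. For all
$F,G\in\cF$ there is an $m$ with $t\le m\le M$ such that
$$|F\cap T_m|+|G\cap T_m|\ge m+t.$$
\end{lemma}

\begin{proof}
Let $f(m)=|F\cap T_m|+|G\cap T_m|-m$. Since $f(m)\le m$, it suffices to find
$m\le M$ with $f(m)\ge t$. Take a counterexample $F,G$ for which the positive
cells of $F$ have the smallest sum. Call a cell $m$ \emph{double}, \emph{single}
or \emph{empty} if it lies in two, one or none of $F,G$. Then $f(m)-f(m-1)$ is
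$1$, $0$ or $-1$, respectively.

Let $m$ be the last double cell up to $M$. If no empty cell precedes it, then
$f(m)=|F\cap G\cap T_M|\ge t$. So there are an empty cell $c'$ and a double cell
$c$ with $c'<c\le M$, and we may choose them so that all cells between them are
single. As $c'+n$ is empty, $c<c'+n$.

Replace $F$ by $\sigma_{c',c}F\in\cF$. This raises $f(m)$ by at most one, and
only if $c'+hn\le m<c+hn$ for some $h$. Consider such an $m\le M$, before the
replacement. If $h\ge0$, then $c'+hn$ is empty and no cell of $(c'+hn,m]$ is
double, so $f(m)\le f(c'+hn-1)-1\le t-2$. If $h<0$, then $c+hn$ is double and no
cell of $(m,c+hn)$ is empty, so $f(m)\le f(c+hn)-1\le t-2$. Thus the new pair is
again a counterexample, contrary to the choice of $F$.
\end{proof}

\section{Proof of \tref{kernel}}\label{sec:kernel}

Let $m$ be the least integer for which $T=T_m$ is a $t$-kernel of $\cF$, and
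suppose that $m\ge k+2$. Let $j$ be the column of the cell $m$. We construct a
$t$-intersecting family $\cF_l\subseteq\Omega$ for each column $l\ne j$, and show
that on average these are larger than $\cF$.

\subsection{Tight pairs}

The \emph{deficiency} of $F$ is the nonnegative vector $T-(F\cap T)$. Let $\cD$ be
the set of deficiencies of the members of $\cF$, and let $u=m-t$. The kernel
property says that
\begin{equation}\label{eq:union}
|a\cup b|\le u
\end{equation}
for all $a,b\in\cD$. Call a pair $a,b\in\cD$ \emph{tight} if $a(j)=b(j)=0$ and
$|a\cup b|=u$; here $a=b$ is allowed. Let $\cC$ be the set of vectors that occur
in tight pairs. It is nonempty, because $T_{m-1}$ is not a $t$-kernel.

Let $a\in\cC$ and $l\ne j$. Exchanging the coordinates $j$ and $l$ of $a$ gives a
member of $\cD$. This is trivial if $a(l)=0$; otherwise apply $\sigma_{c',m}$,
where $c'$ is the top cell of $T$ in column $l$. Hence for every $b\in\cD$, with
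$R=\sum_{i\ne j,l}\max\{a(i),b(i)\}$, we have
\begin{equation}\label{eq:two}
\begin{aligned}
b(j)+\max\{a(l),b(l)\}&\le u-R,\\
\max\{a(l),b(j)\}+b(l)&\le u-R.
\end{aligned}
\end{equation}
If $a,b$ is tight, the second inequality reads $a(l)+b(l)\le\max\{a(l),b(l)\}$.
So the two vectors of a tight pair have disjoint supports.

\subsection{Splitting a column}

Fix $l\ne j$. A \emph{child} of $a\in\cC$ is a vector $a'$ that agrees with $a$
outside the columns $j,l$ and satisfies
$$a'(j)\ge1,\qquad a'(l)\ge1,\qquad a'(j)+a'(l)=a(l)+1.$$
Thus $a$ has exactly $a(l)$ children, a child determines its parent, and
$a'(j),a'(l)\le a(l)$. Let $\cD_l$ be obtained from $\cD$ by deleting every
$a\in\cC$ with $a(l)=0$ and adding the children of all other members of $\cC$.

\begin{claim}
No child belongs to $\cD$, and any two members of $\cD_l$ satisfy
\eqref{eq:union}.
\end{claim}

\begin{proof}
Let $a'$ be a child of $a$. If $a,b$ is tight, then $b(j)=b(l)=0$, so
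$|a'\cup b|=u+1$. Hence $a'\notin\cD$.

Now let $b\in\cD$ be a vector that was not deleted. Then $|a'\cup b|-R$ is the
largest of
$$a'(j)+b(l),\qquad b(j)+a'(l),\qquad b(j)+b(l),\qquad a(l)+1.$$
The first three are at most $u-R$ by \eqref{eq:two}. If $a(l)+1>u-R$, then
\eqref{eq:two} forces $b(j)=b(l)=0$ and $a(l)=u-R$. But then $a,b$ is tight and
$b$ was deleted.

Finally, let $b'$ be a child of $b\in\cC$. As $a(l),b(l)\ge1$, each of the sums
$$a'(j)+b'(l),\qquad b'(j)+a'(l),\qquad b(l)+1,\qquad a(l)+1$$
is at most $a(l)+b(l)$, and this is at most $u-R$ by \eqref{eq:two}. So
$|a'\cup b'|\le u$.
\end{proof}

Let $\cF_l$ consist of all members of $\Omega$ whose deficiency is in $\cD_l$. By
the claim, it is $t$-intersecting.

\subsection{Counting}

For $a\in\cC$, let $z=z(a)\ge1$ be the number of zero coordinates of $a$, and let
$\beta=\beta(a)=k-m+|a|\ge0$. A member of $\Omega$ with deficiency $a$ is obtained
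from $T-a$ by distributing $\beta$ further cells among these $z$ columns. So
there are $\binom{\beta+z-1}{\beta}$ such members. For a child $a'$ of $a$ we
distribute $\beta+1$ cells among $z-1$ columns, in $\binom{\beta+z-1}{\beta+1}$
ways. In the multiset case the resulting vectors are indeed nonnegative, because
$a'(j),a'(l)\le a(l)\le T(l)\le T(j)$.

As $l$ runs over the columns other than $j$, the vector $a$ is deleted $z-1$
times and has $|a|$ children altogether. Using
$(z-1)\binom{\beta+z-1}{\beta}=(\beta+1)\binom{\beta+z-1}{\beta+1}$, we get
\begin{align*}
\sum_{l\ne j}\big(|\cF_l|-|\cF|\big)
&\ge\sum_{a\in\cC}\left[|a|\binom{\beta+z-1}{\beta+1}
-(z-1)\binom{\beta+z-1}{\beta}\right]\\
&=(m-k-1)\sum_{a\in\cC}\binom{\beta+z-1}{\beta+1}.
\end{align*}
The vectors of a tight pair have disjoint supports avoiding $j$, so one of them
has $z\ge2$. Hence the last expression is positive, and some $\cF_l$ is larger
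than $\cF$. This contradiction shows that $m\le k+1$. \qed

\section{Proof of \tref{all}}\label{sec:all}

\subsection{The upper bound}

Let $N=n+k-1$. Given a $k$-multiset $F$, read the positive cells in increasing
order. Write $1$ for a cell of $F$, write $0$ for the lowest missing cell of a
column, and skip all other cells. The word obtained has $k$ ones and $n$ zeros,
and it ends in a zero. Let $\varphi(F)\in\binom{[N]}k$ be the set of positions of
the ones. (This is essentially the abacus form of the bijection of Lapointe and
Morse~\cite{LM} between cores and bounded partitions.)

The word can be decoded from left to right, since at each moment we know which
columns have ended. So $\varphi$ is injective, and it is bijective as there are
$\binom Nk$ multisets. The letter of a cell $c$ has position at most $c$, whence
\begin{equation}\label{eq:phi}
|\varphi(F)\cap[m]|\ge|F\cap T_m|\qquad\text{for all }m\ge1.
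\end{equation}
For $m\le n$ we have equality, as no cell of the first row is skipped.

Let $\cF$ be a compressed $t$-intersecting family of size $\mu(n,k,t)$. For large
$M$ it has the $t$-kernel $T_M$. By \lref{walk} and \eqref{eq:phi}, any
$A,A'\in\varphi(\cF)$ satisfy
\begin{equation}\label{eq:sets}
|A\cap[m]|+|A'\cap[m]|\ge m+t\qquad\text{for some }m.
\end{equation}
So $\varphi(\cF)$ is $t$-intersecting, and $|\cF|\le AK(N,k,t)$.

\subsection{The cases of equality}

If $t+2r\le n$, then $\varphi(\cB_r)=\cA_r$. Suppose that $\nu_r\le N$ for such an
$r\le d$. Applying \tref{AK} to the least $r$ with $\nu_r\le N$, we see that the
bound is attained. Now
\begin{equation}\label{eq:nu}
\nu_r=2k+(t-1)\Big(\frac{d+1}{r+1}-2\Big).
\end{equation}
If $n\ge k+1$, then $\nu_{\lfloor d/2\rfloor}\le2k\le N$, so the bound is attained
by some $\cB_r$ with $r\le\lfloor d/2\rfloor$. If $n=k$ and $d$ is even, then
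$\nu_{d/2}\le N=2k-1$ is equivalent to $2(t-1)\ge d+2$, that is, to $k\le3t-4$.
This proves equality in the stated cases.

Conversely, suppose that $n\le k$ and $|\cF|=AK(N,k,t)$. There are two disjoint
$k$-multisets, so $|\cF|<\binom Nk$ and $N>2k-t$. This means $n\ge d+2$, and hence
$t\ge2$. By \tref{AK},
$$\varphi(\cF)=\Big\{A\in\binom{[N]}k:|A\cap X|\ge t+r\Big\}$$
for some $X$ with $|X|=t+2r$, where $r\le d$ and $\nu_r\le N<2k$. By
\eqref{eq:nu} we have $2r\ge d$; in particular $r\ge1$.

Property \eqref{eq:sets} survives when an element of $A$ is replaced by a smaller
one outside $A$. Being of maximum size, $\varphi(\cF)$ is closed under such
replacements. As $N\ge k+r+1$, for any $x\in X$ and $y\in[N]\setminus X$ some
member with exactly $t+r$ elements in $X$ contains $x$ and avoids $y$. It follows
that $x<y$, so $X=[t+2r]$.

Let $A\in\varphi(\cF)$ consist of $r+1,\dots,t+2r$ and the last $d-r$ elements of
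$[N]$, and let $F=\varphi^{-1}(A)$. Since $2k-N<t$, the inequality
$2|A\cap[m]|\ge m+t$ holds only for $m=t+2r$. So \lref{walk} with $G=F$, together
with \eqref{eq:phi}, shows that $F$ misses at most $r$ cells of $T_{t+2r}$. But
$F$ misses the cells $1,\dots,r$, and therefore also the cell $n+1$. Hence
$t+2r\le n$.

We now have $k\le t+2r\le n\le k$. Thus $n=k$ and $d=2r$, and $\nu_{d/2}\le N$
gives $k\le3t-4$. \qed

\section{Proof of \tref{lattice}}

Central balls have diameter at most $d$ and all have the same size. So it
suffices to show that a largest family $\cF\subseteq L(n,k)$ of diameter at most
$d$ is contained in one of them.

The case $n=2$ is trivial. For $n=3$ we may translate $\cF$, changing $k$, so
that it lies in $[0,d]^3$. Then $|\cF|$ is at most the coefficient of $x^k$ in
$(1+x+\dots+x^d)^3$. This coefficient is largest exactly when $k=d+r$ with
$r\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$. For such $k$ the slice
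$[0,d]^3\cap L(3,k)$ is $B(C)$ with $C=(r,r,r)$, because $F-C$ always has at most
one positive or at most one negative coordinate. From now on let $n\ge4$.

\subsection{Compressed families}

Suppose first that $\cF$ is compressed. Put $P=T_{k-1}$ and $Q=T_{k+1}$. The map
$F\mapsto F^*=\{1-c:c\notin F\}$, in coordinates $F^*(i)=-F(n+1-i)$, is an
isometry from $L(n,k)$ onto $L(n,-k)$. It takes compressed families to compressed
families, interchanges $\cap$ and $\cup$, and takes $T_m$ to $T_{-m}$. Applying
\tref{kernel} to $\cF$ and to its image, we get
\begin{equation}\label{eq:both}
|F\cap G\cap Q|\ge k-d,\qquad |F\cup G\cup P|\le k+d\qquad(F,G\in\cF).
\end{equation}

Rename the coordinates so that $Q=P+e_1+e_2$. For $F\in\cF$ let
$\pi=\pi(F)=(F\cup P)\cap Q$. This is one of the four \emph{corners} $P$,
$P+e_1$, $P+e_2$, $Q$. We have $F=\pi+x-y$, where $x=F-(F\cap Q)$ and
$y=(F\cup P)-F$ are nonnegative and have disjoint supports. Put
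$\rho(F)=|x|+|y|=\|F-\pi\|$.

\begin{claim}
For all $F,G\in\cF$ we have $\rho(F)+\rho(G)+\|\pi(F)-\pi(G)\|\le2d$.
\end{claim}

\begin{proof}
By \eqref{eq:both} and maximality, $\cF$ contains every $F'\in L(n,k)$ with
$F'\cap Q=F\cap Q$ or $F'\cup P=F\cup P$. So without leaving $\cF$ we may
redistribute $x$ among the coordinates with $y(i)=0$ and $\pi(i)=Q(i)$. Likewise
we may redistribute $y$ among those with $x(i)=0$ and $\pi(i)=P(i)$.

Gather $x$ into one pile and $y$ into another. The coordinates $3$ and $4$ accept
either pile when they are unoccupied, so we can bring the piles there. Coordinate
$1$ accepts one of the two piles, and we can use it to exchange them. Hence both
$\pi+|x|e_3-|y|e_4$ and $\pi-|y|e_3+|x|e_4$ belong to $\cF$. The left side of the
claim is the $\ell_1$ distance between the first of these vectors for $F$ and the
second for $G$.
\end{proof}

In particular $\rho(F)\le d$. Note also that $\rho(F)\equiv k-|\pi(F)|\pmod2$.
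Exactly two corners $C,C'$ have size congruent to $t$ modulo $2$. They are
opposite, and both are centres of central balls. By the claim, the value $\rho=d$
cannot occur at both of them; say it does not occur at $C'$. By parity,
$\rho(F)\le d-2$ if $\pi(F)=C'$, and $\rho(F)\le d-1$ if $\pi(F)\notin\{C,C'\}$.
In every case $\|F-C\|\le d$, so $\cF\subseteq B(C)$.

\subsection{Undoing the shifts}

By \lref{shift}, the following lemma completes the proof of \tref{lattice}.

\begin{lemma}
If $\cF$ has diameter at most $d$ and its $\sigma$-shift is a central ball
$B(C)$, then $\cF=B(C)$ or $\cF=B(\sigma C)$.
\end{lemma}

\begin{proof}
We have $\cF\subseteq B(C)\cup B(\sigma C)$, so we may assume that
$\sigma C=C+\lambda(e_i-e_j)$ with $\lambda\ge1$ and $i\ne j$. Let $|C|=t+2r$ and
$$H=C-re_i+(d-r)e_j\in B(C).$$
One of $H,\sigma H$ lies in $\cF$. Replacing $\cF$ by $\sigma\cF$ if necessary, we
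assume that $H\in\cF$.

Suppose that $G\in\cF\setminus B(C)$. Then $\|G-\sigma C\|\le d<\|G-C\|$, which
forces $G(i)>C(i)$ and $G(j)<C(j)$. Consequently $\|G-H\|=\|G-C\|+d>2d$, a
contradiction. So $\cF\subseteq B(C)$, and the two sets have equal size.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
By \tref{lattice} the bound holds, with equality if and only if some central ball
consists of multisets. The minimum of $F(i)$ over $B(C)$ is $C(i)-r$. So we need a
vector $C$ with $|C|=t+2r$ and all coordinates at least $r$. It exists if and only
if $t\ge(n-2)r$, and this condition is weakest for $r=\lfloor d/2\rfloor$.
\end{proof}

\section{Proof of \tref{linear}}

The case $d=0$ is trivial, and the case $n\ge k+1$ was settled in
Section~\ref{sec:all}. So let $d\ge1$ and $3d+2\le n\le k$. Let $\cF$ be a
compressed $t$-intersecting family of $k$-multisets of size $\mu(n,k,t)$.

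\subsection{Windows and types}

For $t\le p\le q\le k+1$ consider the \emph{window} $W=\{p+1,\dots,q\}$. It has
$w=q-p\le d+1<n$ cells, so they lie in distinct columns. The \emph{type} of a
$k$-multiset $F$ is the pair $(\alpha,V)$, where $\alpha=|T_p\setminus F|$ and
$V=W\setminus F$. Two multisets are $t$-intersecting whenever their types satisfy
\begin{equation}\label{eq:type}
\alpha+\alpha'+|V\cup V'|\le q-t.
\end{equation}
Call $(p,q)$ \emph{admissible} if \eqref{eq:type} holds for any two members of
$\cF$, equal or not.

The pair $(t,k+1)$ is admissible. Indeed, for any two members \tref{kernel} and
\lref{walk} give an $m\in[t,k+1]$ with
$\alpha+\alpha'+|V\cap[m]|+|V'\cap[m]|\le m-t$, and the window has only $q-m$
further cells.

Choose an admissible pair with $w$ minimal. If $w=0$, then every member has
$\alpha\le r:=\lfloor(p-t)/2\rfloor\le\lceil d/2\rceil$. Hence $\cF\subseteq\cB_r$
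and we are done. We assume that $w\ge1$ and construct a larger family.

Let $\cT$ be the set of types of the members of $\cF$. If $(\alpha,V)\in\cT$,
$c'\in V$, $c\in W\setminus V$ and $c'<c$, then an application of $\sigma_{c',c}$
shows that
\begin{equation}\label{eq:move}
\big(\alpha,(V\setminus\{c'\})\cup\{c\}\big)\in\cT.
\end{equation}
Two types in $\cT$, possibly the same, that give equality in \eqref{eq:type} form
an \emph{upper pair} if $q\notin V\cup V'$, and a \emph{lower pair} if
$p+1\in V\cap V'$. Upper pairs exist because $(p,q-1)$ is not admissible, and
lower pairs exist because $(p+1,q)$ is not. Their members are called \emph{upper}
and \emph{lower types}. A type may be both, and we treat the two roles
separately.

In an upper pair $V\cap V'=\emptyset$, since otherwise \eqref{eq:move} with $c=q$
would violate \eqref{eq:type}. In a lower pair $V\cup V'=W$, by \eqref{eq:move}
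with $c'=p+1$. For $\tau=(\alpha,V)$ we define a rank $s(\tau)$, a set $U(\tau)$
and a successor $\tau^+$ as follows.
$$
\begin{array}{c|c|c|c}
 & s(\tau) & U(\tau) & \tau^+\\ \hline
\text{upper} & \alpha+|V| & V & (\alpha,V\cup\{q\})\\
\text{lower} & \alpha & W\setminus V & (\alpha+1,V\setminus\{p+1\})
\end{array}
$$
In an upper pair the ranks add up to $q-t$, and the sets $U$ are disjoint subsets
of $W\setminus\{q\}$. In a lower pair the ranks add up to $p-t$, and the sets $U$
are disjoint subsets of $W\setminus\{p+1\}$. A type is \emph{small},
\emph{middle} or \emph{large} according as its rank is less than, equal to or
greater than half of the respective sum.

\subsection{Successors are more numerous}

Let $\omega(\tau)$ be the number of $k$-multisets of type $\tau$.

\begin{lemma}\label{lem:ratio}
Every upper or lower type $\tau$ satisfies $\omega(\tau^+)>\omega(\tau)$. If
$\tau$ is a middle type and $w\ge2$, then $\omega(\tau^+)\ge3\omega(\tau)$.
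\end{lemma}

\begin{proof}
\textit{Upper types.} Let $s=s(\tau)$ and $\beta=k-q+s$. Group the multisets $F$
of type $\tau$ by $F\cap T_q$. If $F\cap T_q$ agrees with $T_q$ in $z$ columns,
then $z\ge n-s$ and the group has $\binom{\beta+z-1}{\beta}$ members. Deleting the
cell $q$ from $F\cap T_q$ gives a group of type $\tau^+$ with
$\binom{\beta+z-1}{\beta+1}$ members, and different groups give different groups.
Hence
$$\frac{\omega(\tau^+)}{\omega(\tau)}\ge\frac{n-1-s}{k-q+s+1}.$$
By \eqref{eq:type} we have $2\alpha+|V|\le q-t$, and $|V|\le w-1\le d$. So
$k-q+2s\le2d<n-2$, and the ratio exceeds $1$. For a middle type $q=t+2s$ and
$s\ge1$, so the ratio is at least $(3d+1-s)/(d+1-s)\ge3$.

\smallskip
\textit{Lower types.} Here $\alpha\le p-t$. Moreover $2\alpha+|V|\le d+1$ and
$V\ne\emptyset$, so $\alpha\le d/2$. Group the multisets $F$ of type $\tau$ by
$F\cup T_p$. For a given group let $Z$ be the set of columns in which $F\cup T_p$
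agrees with $T_p$. It contains the column $j$ of the cell $p+1$, and it omits at
most $|F\setminus T_p|=k-p+\alpha\le d$ columns.

Write $g_\alpha(Z)$ for the number of $\alpha$-multisets that are contained in
$T_p$ and supported in $Z$. This is the size of the group. Adding the cell $p+1$
to $F\cup T_p$ gives a group of type $\tau^+$ and of size $g_{\alpha+1}(Z')$,
where $Z'=Z\setminus\{j\}$. So it is enough to estimate
$\gamma=g_{\alpha+1}(Z')/g_\alpha(Z)$. Let $z$ be the number of $i\in Z'$ with
$T_p(i)\ge1$. Counting the ways to add an element in an unused column, we get
\begin{equation}\label{eq:fresh}
(\alpha+1)g_{\alpha+1}(Z')\ge(z-\alpha)g_\alpha(Z').
\end{equation}

\textit{Case 1: $p<n$.} Then $T_p(j)=0$, so $g_\alpha(Z')=g_\alpha(Z)$. Also
$z\ge p-(k-p+\alpha)$, whence
$$z-\alpha\ge k-2d+2(p-t-\alpha)\ge d+2+2(p-t-\alpha).$$
Thus $\gamma\ge(d+2)/(\alpha+1)>1$. For a middle type $p-t=2\alpha$, and
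$\gamma\ge(d+2+2\alpha)/(\alpha+1)\ge3$ because $\alpha\le d-1$.

\textit{Case 2: $p\ge n$.} Then $z=|Z'|\ge n-1-(k-p+\alpha)\ge2d+1$. The count
that gave \eqref{eq:fresh}, applied to $Z$ and $\alpha-1$, yields
$$g_\alpha(Z)-g_\alpha(Z')\le g_{\alpha-1}(Z)\le\frac{\alpha}{z-\alpha}\,g_\alpha(Z),$$
where $g_{-1}=0$. With \eqref{eq:fresh} this gives
$\gamma\ge(z-2\alpha)/(\alpha+1)\ge(d+1)/(\alpha+1)>1$. For a middle type
$k-p+\alpha=d-\alpha$, so $z\ge2d+1+\alpha$. If also $w\ge2$, then
$2\alpha=p-t\le d-1$, and $\gamma\ge(2d+1-\alpha)/(\alpha+1)\ge3$.
\end{proof}

\subsection{The exchange}

\begin{claim}
Either all middle upper types or all middle lower types satisfy
$|U(\tau)|\ge w/4$.
\end{claim}

\begin{proof}
Otherwise there are a middle upper type $(\alpha,V)$ with $|V|<w/4$ and a middle
lower type $(\alpha',V')$ with $|V'|>3w/4$. Then
$$\alpha+\alpha'+|V\cup V'|>\Big(\frac{q-t}2-\frac w4\Big)+\frac{p-t}2+\frac{3w}4=q-t,$$
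contrary to \eqref{eq:type}.
\end{proof}

Fix a side, upper or lower, for which the claim holds, possibly vacuously. Call
the pairs and types of that side \emph{critical}.

Let $\tau$ be critical and $\tau'=(\alpha',V')\in\cT$. Replacing $\tau$ by
$\tau^+$ raises the left side of \eqref{eq:type} by one if $q\notin V'$ (on the
upper side) or $p+1\in V'$ (on the lower side), and leaves it unchanged otherwise.
If $\tau'$ is critical too, then replacing both types by their successors raises
it by exactly one. In either situation, \eqref{eq:type} fails after the
replacement if and only if $\tau,\tau'$ is a critical pair. In particular
$\tau^+\notin\cT$.

Let $\cK$ be a set of critical types that contains no critical pair. Delete from
$\cT$ the critical types outside $\cK$, and add the successors of the types in
$\cK$. By the last paragraph, the multisets of the resulting types form a
$t$-intersecting family. Since $\tau\mapsto\tau^+$ is injective, its size is at
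least
\begin{equation}\label{eq:gain}
|\cF|+\sum_{\tau\in\cK}\omega(\tau^+)
-\sum_{\tau\text{ critical},\ \tau\notin\cK}\omega(\tau).
\end{equation}

We choose $\cK$ at random. A fair coin decides whether it receives all small or
all large critical types. If there are middle critical types, then their sets
$U(\tau)$ are nonempty subsets of a fixed $(w-1)$-set, so $w\ge2$. In that case we
pick a cell of this $(w-1)$-set uniformly, and put into $\cK$ the middle critical
types for which $U(\tau)$ contains it. A critical pair consists of a small and a
large type, or of two middle types with disjoint sets $U$. So $\cK$ contains no
critical pair.

A small or large critical type lies in $\cK$ with probability $1/2$, and a middle
one with probability greater than $1/4$. By \lref{ratio}, every critical type
makes a positive contribution to the expectation of \eqref{eq:gain}. Hence some
$t$-intersecting family is larger than $\cF$, a contradiction. \qed

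\section{Concluding remarks}\label{sec:end}

Our theorems do not give the exact value of $\mu(n,k,t)$ when both
$n\le\min\{k,3d+1\}$ and $t<(n-2)\lfloor d/2\rfloor$, apart from the cases with
$n=k$ in \tref{all}. One might expect some $\cB_r$ to be optimal there as well.
This is false.

\begin{proposition}
Let $n=2s-1\ge5$ and $t\ge2$, and let $k$ be sufficiently large. The only largest
$t$-intersecting family is the family $\cG$ of those $k$-multisets in which any
$s$ coordinates add up to at least $t$. There is no multiset $T$ with $|T|=t+2r$
such that $|F\cap T|\ge t+r$ for all $F\in\cG$.
\end{proposition}

\begin{proof}
Of any two multisets, one is at most the other in $s$ coordinates, so $\cG$ is
$t$-intersecting. It omits $O(k^{s-2})$ multisets. A $t$-intersecting family not
contained in $\cG$ has a member whose coordinates add up to less than $t$ on some
$s$-set. It therefore omits all $\binom{k+s-1}{s-1}$ multisets supported on that
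set, and is smaller than $\cG$.

If $T$ were as in the statement, then all $F,G\in\cG$ would satisfy
$$\sum_{i=1}^n\big(\min\{F(i),T(i)\}+\min\{G(i),T(i)\}-T(i)\big)\ge t.$$
A term with $F(i)=0$ or $G(i)=0$ is at most $0$. Let $F=(0,\dots,0,t,\dots,t,*)$
have $s-1$ zeros, the last coordinate making the sum $k$, and let $G$ be its
reversal. We get $T(s)\ge t$, and by symmetry $T(i)\ge t$ for every $i$. Now let
$F=(0,\dots,0,1,t-1,\dots,t-1,*)$ have $s-2$ zeros, and let $G$ be its reversal.
The term $i=s$ is at most $t-2$ and all other terms are at most $0$, a
contradiction.
\end{proof}

In this example $n$ is much smaller than $k-t$. We do not know whether some
$\cB_r$ is optimal whenever $n\ge k-t+2$, which is exactly the range where the
bound of \tref{all} is nontrivial.

\end{document}
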